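\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{condition}{Condition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title{Necessary and Sufficient Conditions for Equivalence of Gaussian Measures in Multivariate Geostatistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bachoc, Porcu, Bevilacqua, Furrer and Faouzi showed that two stationary multivariate Gaussian fields have equivalent laws on bounded sets if a normalized difference of their spectral densities is square integrable. Their hypotheses force all components to have the same smoothness, and their condition is not necessary. We remove the first restriction and find the exact form of the condition: equivalence on all bounded sets holds if and only if the integral can be made finite by changing the covariance difference at arbitrarily large lags. This is proved whenever one spectral density is comparable to a diagonal density of finite range, so it needs nothing beyond the original hypotheses. A counterexample shows that the word diagonal cannot be deleted. A second criterion applies to a given domain and allows the coherence between components to tend to one.\\
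We then classify all nonsingular multivariate Mat\'ern models up to equivalence, in every dimension and for any number of components. We also give sharp conditions for compatibility with Generalized Wendland models, and draw consequences for cokriging.\\
{\bf Keywords:} Cokriging, Equivalence of Gaussian Measures, Fixed Domain Asymptotics, Generalized Wendland, Mat\'ern, Ohsawa--Takegoshi Extension
\end{abstract}

\section{Introduction}

\subsection{Context}

Let $Z=(Z_1,\dots,Z_p)^\top$ be a centered stationary Gaussian field, observed on a bounded set $D\subset\R^d$. Consider two matrix covariance functions $R^{(0)},R^{(1)}$ with spectral densities $F^{(0)},F^{(1)}$. They are called \emph{compatible on $D$} if the two laws of $\{Z(t),t\in D\}$ are equivalent. In that case no data from $D$ can separate the two models with certainty, and both lead asymptotically to the same cokriging predictions.

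The main result of Bachoc et al.\ \cite[Theorem 2]{BPBFF} states that compatibility holds if
\begin{equation}\label{old}
c_1\gamma^2I_p\le F^{(a)}\le c_2\gamma^2I_p\quad(a=0,1)
\quad\text{and}\quad
\int_{\R^d}\gamma^{-4}\|F^{(1)}-F^{(0)}\|^2<\infty ,
\end{equation}
where the real function $\gamma$ is the Fourier transform of a compactly supported $L^2$ function. This leaves two questions.\\
{\bf A.} Which condition is both necessary and sufficient?\\
{\bf B.} What happens when the eigenvalues of $F^{(0)}$ decay at different rates?\\
The situation in B arises as soon as two components differ in smoothness, and also when their coherence tends to one at high frequencies.

\subsection{Literature Review}

\subsubsection*{Scalar Fields}
For $p=1$, the sufficiency of \eqref{old} is due to Skorokhod and Yadrenko \cite{SY}; see \cite{IR} for $d=1$ and \cite{SX} for fields with stationary increments. The integral condition is not necessary \cite[p.~120]{Stein99}. Krasnitskii \cite{Kr89,Kr94} obtained its necessity when the spectral difference has constant sign at high frequencies. Castruccio \cite{Cas} recently removed the sign restriction for densities that are comparable to a power of $|\lambda|$ and have an expansion in powers. For densities of power type, criteria based on the regularity of $R^{(1)}-R^{(0)}$ are classical; see \cite[Chapter III]{IR} and also \cite{Kr73}. We know of no converse under the hypothesis of \cite{SY} alone, even for $p=1$.

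The scalar Mat\'ern family was classified by Zhang \cite{Zhang} for $d\le3$, by Anderes \cite{And} for $d\ge5$ and by Pillai \cite{Pil} for $d=4$. Bolin and Kirchner \cite{BK} treat the related Whittle--Mat\'ern fields. Generalized Wendland models were studied in \cite{BFFP} for $d\le 3$.

\subsubsection*{Multivariate Fields}
The multivariate Mat\'ern and Generalized Wendland models come from \cite{GKS} and \cite{DPB}. Zhang and Cai \cite{ZC} gave sufficient conditions for compatibility of separable bivariate Mat\'ern models. Velandia et al.\ \cite{Vel} classified separable bivariate exponential models on the line. The sufficient conditions of \cite{BPBFF} allow different ranges, for a common smoothness and $d\le3$.

\subsection{Outline}

Section~\ref{s2} fixes notation. Section~\ref{s3} answers A and B. Its central result is Theorem~\ref{t2}, a necessary and sufficient condition valid under weaker hypotheses than those in \eqref{old}. Proposition~\ref{p1} disproves its natural extension to all matrix densities of finite range, and Theorem~\ref{t3} gives an explicit criterion on a given domain. Section~\ref{s4} treats the Mat\'ern and Generalized Wendland models, and Section~\ref{s5} treats cokriging. All proofs are in the Appendix.

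Three cases are not settled here: nondiagonal weights in Theorem~\ref{t2} when $d=1$, singularities lying on the boundary of $D-D$ in Theorem~\ref{t3}, and models whose spectral density is singular at every frequency.

\section{Background and Notation}\label{s2}

\subsection{Spectral Densities and Function Spaces}

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the Frobenius norm, $M^*$ for the conjugate transpose, $B_r$ for the open ball of radius $r$ about $0$, and $D^\circ$ for the interior of $D$. Fourier transforms are
\[
\hat f(\lambda)=\int e^{-i\lambda^\top t}f(t)\,dt,\qquad
\check G(h)=\int e^{ih^\top\lambda}G(\lambda)\,d\lambda ,
\]
extended to tempered distributions. The support of $\check G$ is called the \emph{spectrum} of $G$, and $G$ is \emph{band-limited} if its spectrum is compact.

A \emph{density} is an integrable Hermitian $p\times p$ matrix function that is positive definite almost everywhere. It has \emph{finite range} if it is band-limited; it is then bounded and extends to an entire function. We write $F\asymp A$ if $c_1A\le F\le c_2A$ almost everywhere, with $0<c_1\le c_2<\infty$. Throughout, $F^{(0)}$ and $F^{(1)}$ are densities, $R^{(a)}=\check F^{(a)}$ is real, and
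\[
\Phi=F^{(1)}-F^{(0)},\qquad \Delta=R^{(1)}-R^{(0)}=\check\Phi .
\]

A \emph{symbol} is a smooth function with $|\partial^\alpha\sigma(\lambda)|\le C_\alpha(1+|\lambda|)^{m-\varrho|\alpha|}$ for all multi-indices $\alpha$, for some $m\in\R$ and $\varrho>0$. Integration by parts shows that $\check\sigma$ agrees with a Schwartz function outside any neighborhood of $0$. Hence, for every $\epsilon>0$,
\begin{equation}\label{split}
\sigma=(\text{a function with spectrum in }B_\epsilon)+(\text{a Schwartz function}).
\end{equation}
It follows that multiplication by symbols is \emph{pseudolocal}: $(\sigma G)^\vee$ is smooth on every open set on which $\check G$ is smooth.

We fix $\chi=\hat\pi_0$, where $\pi_0$ is a smooth even probability density supported in $B_1$. Then $\chi$ is real on $\R^d$, $\chi(0)=1$, $\chi(iy)\ge1$ for $y\in\R^d$, and $|\chi(z)|\le C_ne^{|\im z|}(1+|z|)^{-n}$ on $\C^d$ for every $n$.

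\subsection{Multivariate Mat\'ern and Generalized Wendland Models}

The Mat\'ern function is ${\cal M}_{\nu,\alpha}(r)=2^{1-\nu}\Gamma(\nu)^{-1}(r/\alpha)^\nu{\cal K}_\nu(r/\alpha)$, with $\nu,\alpha>0$. A \emph{Mat\'ern model} is a covariance function with entries $c_{ij}{\cal M}_{\nu_{ij},\alpha_{ij}}(|h|)$, where the parameters are symmetric in $(i,j)$ and $c_{ij}=\rho_{ij}\sigma_{ii}\sigma_{jj}$. Its spectral density is
\begin{equation}\label{mat}
F_{ij}(\lambda)=\frac{m_{ij}}{(\alpha_{ij}^{-2}+|\lambda|^2)^{\nu_{ij}+d/2}},\qquad
m_{ij}=\frac{c_{ij}\,\Gamma(\nu_{ij}+d/2)}{\pi^{d/2}\,\Gamma(\nu_{ij})\,\alpha_{ij}^{2\nu_{ij}}}.
\end{equation}
Put $\delta_{ij}=2\nu_{ij}-\nu_{ii}-\nu_{jj}$ if $c_{ij}\ne0$, and $\delta_{ij}=\infty$ otherwise. Positive definiteness forces $\delta_{ij}\ge0$. The model is \emph{nondegenerate} if the matrix $M=[m_{ij}1\{\delta_{ij}=0\}]$ is invertible. Then $F\asymp\diag(|\lambda|^{-2\nu_{ii}-d})$ outside a ball. The bivariate Mat\'ern models considered in \cite{BPBFF} are nondegenerate.

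For $\kappa>0$ and $\mu\ge(d+1)/2+\kappa$, the Generalized Wendland function is
\begin{equation}\label{wen}
{\cal W}_{\mu,\kappa}(r)=\frac1{B(2\kappa,\mu+1)}\int_r^\infty u(u^2-r^2)^{\kappa-1}(1-u)_+^\mu\,du ,
\end{equation}
and ${\cal W}_{\mu,0}(r)=(1-r)_+^\mu$. A \emph{Generalized Wendland model} is a covariance function with entries $c_{ij}{\cal W}_{\mu,\kappa}(|h|/\beta_{ij})$.

A model of either kind is \emph{nonsingular} if $\det F\not\equiv0$. Since $F$ is real analytic, this means exactly that $F$ is a density.

\subsection{Equivalence of Gaussian Measures}

Let $\E_D$ be the space of finite sums $g(\lambda)=\sum_k a_ke^{-i\lambda^\top t_k}$ with $a_k\in\C^p$ and $t_k\in D$. For an integrable matrix function $G$ and a density $W$, set
\[
Q_G(g,g')=\int g^*Gg',\qquad \|g\|_W^2=Q_W(g,g).
\]
On $\E_D$, the form $Q_G$ depends only on the restriction of $\check G$ to $D-D$. We call $G$ \emph{$W$-Hilbert--Schmidt} (or \emph{$W$-compact}) \emph{on $D$} if $Q_G$ is represented by a Hilbert--Schmidt (or compact) operator on the completion of $(\E_D,\|\cdot\|_W)$. Both properties persist when $\|\cdot\|_W$ is replaced by a stronger norm.

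The Feldman--H\'ajek theorem \cite[Chapter III]{IR} says that $R^{(0)}$ and $R^{(1)}$ are compatible on $D$ if and only if the norms $\|\cdot\|_{F^{(0)}}$ and $\|\cdot\|_{F^{(1)}}$ are equivalent on $\E_D$ and $\Phi$ is $F^{(0)}$-Hilbert--Schmidt on $D$.

\section{General Results}\label{s3}

\begin{condition}\label{c1}
$F^{(0)}\asymp A$ for a density $A$ of finite range.
\end{condition}

The bounds in \eqref{old} imply Condition~\ref{c1} with $A=\gamma^2I_p$. Condition~\ref{c1} also holds, with $A$ diagonal, if $F^{(0)}\asymp\diag((1+|\lambda|)^{-2s_i})$ for arbitrary $s_i>d/2$: convolve each diagonal entry with $\chi^2$. It places no restriction on $F^{(1)}$.

Given $A$, we say that $\Delta$ has an \emph{admissible extension from $D-D$} if there is an integrable matrix function $G$ with
\begin{equation}\label{ext}
\check G=\Delta\ \text{ on }D-D
\qquad\text{and}\qquad
\int_{\R^d}\|A^{-1/2}GA^{-1/2}\|^2<\infty .
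\end{equation}

\begin{theorem}\label{t1}
Let $A$ be a density of finite range with $F^{(0)}\ge cA$ for some $c>0$, and let $D$ be bounded. If $\Delta$ has an admissible extension from $D-D$, then $R^{(0)}$ and $R^{(1)}$ are compatible on $D$.
\end{theorem}

The choice $A=\gamma^2I_p$, $G=\Phi$ recovers \cite[Theorem 2]{BPBFF}, and shows that only one of the four matrix inequalities in \eqref{old} is needed. Our main result is the converse.

\begin{theorem}\label{t2}
Assume Condition~\ref{c1} with $A$ diagonal. The following are equivalent.
\begin{enumerate}
\item[(i)] $R^{(0)}$ and $R^{(1)}$ are compatible on every bounded set.
\item[(ii)] $\Delta$ has an admissible extension from $D-D$ for every bounded $D$.
\end{enumerate}
More precisely, if $A$ has spectrum in $\overline{B_b}$, then compatibility on $B_{2r+2b+5}$ yields an admissible extension from $B_r$.
\end{theorem}

No smoothness, expansion or sign condition is assumed, and $A$ may have zeros of unbounded order. The freedom in the choice of $G$ is essential. For example, let $F^{(0)}$ be a scalar Mat\'ern density and $F^{(1)}=(1+\frac12\cos|\lambda|^2)F^{(0)}$. Integration by parts shows that $\Delta$ is smooth, so (ii) holds, while the integral in \eqref{old} diverges.

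Since Theorem~\ref{t1} holds for every $A$, one might expect the same of Theorem~\ref{t2}. This is false.

\begin{proposition}\label{p1}
For $d=p=2$ there are covariance functions $R^{(0)},R^{(1)}$, with $F^{(0)}=A$ of finite range, that are compatible on every bounded set although $\Delta$ has no admissible extension from any neighborhood of $0$.
\end{proposition}

Nondiagonal weights can be handled if they have a regular factorization.

\begin{condition}\label{c2}
There is an everywhere invertible matrix function $L$ such that the entries of $L$ and $L^{-1}$ are symbols and $F^{(0)}\asymp LL^*$ outside some ball.
\end{condition}

The orders of the symbols are arbitrary, so both situations of question B are allowed. Under Condition~\ref{c2} we set
\[
N=L^{-1}\Phi\,(L^{-1})^* .
\]

\begin{theorem}\label{t3}
Assume Condition~\ref{c2}, and let $D$ be bounded.
\begin{enumerate}
\item[(a)] If $R^{(0)}$ and $R^{(1)}$ are compatible on $D$, then $\check N\in L^2_\loc(D^\circ-D^\circ)$.
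\item[(b)] If $\check N\in L^2_\loc(U)$ for an open set $U\supset\overline{D-D}$, then they are compatible on $D$.
\item[(c)] Suppose that $D^\circ\neq\emptyset$ and that the entries of $N$ agree with symbols outside a ball $B_r$. Then compatibility on $D$ is equivalent to $\int_{|\lambda|>r}\|N\|^2<\infty$.
\end{enumerate}
\end{theorem}

In particular, compatibility on all bounded sets is equivalent to $\check N\in L^2_\loc(\R^d)$. When $F^{(0)}\asymp\diag(|\lambda|^{-2s_i})$ outside a ball, we may take $L=\diag((1+|\lambda|^2)^{-s_i/2})$. By pseudolocality, the condition $\check N\in L^2_\loc(U)$ then becomes the Sobolev condition
\begin{equation}\label{sob}
\Delta_{ij}\in H^{s_i+s_j}_\loc(U),\qquad i,j=1,\dots,p .
\end{equation}
For $p=1$ this is a criterion of the classical type recalled in the Introduction.

\section{Compatible Multivariate Mat\'ern and Generalized Wendland Models}\label{s4}

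\begin{theorem}\label{t4}
Let $d,p\ge1$, and let $D$ be bounded with nonempty interior. Let $R^{(0)}$ and $R^{(1)}$ be nonsingular Mat\'ern models.
\begin{enumerate}
\item[(a)] They are compatible on $D$ if and only if
\[
|\lambda|^d\,\tr\Big[\big(F^{(0)}(\lambda)^{-1}F^{(1)}(\lambda)-I_p\big)^2\Big]\longrightarrow0\qquad\text{as }|\lambda|\to\infty .
\]
\item[(b)] If $R^{(0)}$ is nondegenerate, they are compatible on $D$ if and only if $\nu_{ii}^{(0)}=\nu_{ii}^{(1)}$ for all $i$ and each pair $i\le j$ satisfies at least one of the following:
\begin{enumerate}
\item[(b1)] $\delta_{ij}^{(0)}>d/2$ and $\delta_{ij}^{(1)}>d/2$;
\item[(b2)] the two models have the same $(m_{ij},\nu_{ij})$, and $\delta_{ij}>d/2-2$;
\item[(b3)] the two models have the same $(m_{ij},\nu_{ij},\alpha_{ij})$.
\end{enumerate}
\end{enumerate}
\end{theorem}

For $p=1$, this is the classification of \cite{Zhang,And,Pil}. For a common smoothness, part (b) shows that the condition of \cite[Theorem 3]{BPBFF} is also necessary when $d\le3$, and that only identical models are compatible when $d\ge4$. Case (b1) has no analogue for a common smoothness. If $\nu_{12}>(\nu_{11}+\nu_{22})/2+d/4$, a bivariate model is compatible with the model having the same marginals and independent components. Then not even the sign of $\rho_{12}$ can be estimated consistently.

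Degenerate models behave differently. Take $p=2$, a common smoothness $\nu$, $m_{12}^2=m_{11}m_{22}$, and $q=2\alpha_{12}^{-2}-\alpha_{11}^{-2}-\alpha_{22}^{-2}>0$. This model is valid, and
\[
\det F\sim m_{11}m_{22}(\nu+d/2)\,q\,|\lambda|^{-4\nu-2d-2}.
\]
By (a), two such models with the same $m_{ij}$ and different $q$ are not compatible, even for $d=1$.

Next we compare the two families. Let $C_{\kappa,\mu}=\Gamma(2\kappa+\mu+1)/\Gamma(\mu)$.

\begin{theorem}\label{t5}
Let $R^{(0)}$ be a nonsingular, nondegenerate Mat\'ern model with $\nu_{ij}=\nu=\kappa+1/2$ for all $i,j$. Let $R^{(1)}$ be a nonsingular Generalized Wendland model with parameters $\kappa\ge0$ and $\mu\ge(d+1)/2+\kappa$. Let $D$ be bounded, open and connected, with $\diam D\ne\beta_{ij}$ for all $i,j$. The models are compatible on $D$ if and only if
\begin{equation}\label{lead}
c^{(0)}_{ij}\alpha_{ij}^{-2\nu}=C_{\kappa,\mu}\,c^{(1)}_{ij}\beta_{ij}^{-2\nu},\qquad i,j=1,\dots,p,
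\end{equation}
and every pair with $c_{ij}^{(1)}\ne0$ satisfies both of the following:
\begin{enumerate}
\item[(i)] $\mu>d+1/2+\kappa$, or $\beta_{ij}>\diam D$;
\item[(ii)] $d\le3$, or $4\le d\le7$ and $\beta_{ij}^2=(\mu-1)(\mu-2)\alpha_{ij}^2$.
\end{enumerate}
\end{theorem}

Thus the bound $\mu>d+1/2+\kappa$ of \cite{BFFP,BPBFF} is sharp on large domains and superfluous on small ones. Compatibility remains possible up to dimension seven and is impossible beyond.

\section{Cokriging Predictions}\label{s5}

Suppose that $Z_i$ is observed on a finite set $S_{i,n}$, where for each $i$ the sets $S_{i,n}$ increase with $n$ to a dense subset of the bounded set $D$. Fix $s_0\in D\setminus\bigcup_nS_{1,n}$. Let $e_n^{(a)}$ be the error of the cokriging predictor of $Z_1(s_0)$ computed from $R^{(a)}$, and let $\var_a$ denote variance under $R^{(a)}$.

Prediction requires less than compatibility. The next result is a matrix version of a theorem of Stein \cite{Stein93}, and rests on the compactness criterion of Kirchner and Bolin \cite{KB}.

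\begin{theorem}\label{t6}
Assume Condition~\ref{c2} and that $N(\lambda)\to0$ as $|\lambda|\to\infty$. Then, as $n\to\infty$,
\[
\frac{\var_0e_n^{(1)}}{\var_0e_n^{(0)}}\longrightarrow1,\qquad
\frac{\var_1e_n^{(1)}}{\var_0e_n^{(1)}}\longrightarrow1 .
\]
\end{theorem}

In every dimension, this applies to two nonsingular, nondegenerate Mat\'ern models with the same $\nu_{ii}$ and the same matrix $M$. In particular, if $\delta_{1j}>0$ for all $j\ne1$, we may obtain $R^{(1)}$ from $R^{(0)}$ by setting these $c_{1j}$ to zero. Cokriging of $Z_1$ then gives no asymptotic gain over kriging.

\appendix

\section{Proofs for Section \ref{s3}}

We use the following approximation without further comment. If $f$ is integrable and vanishes outside $D$, then $\hat f$ is a bounded pointwise limit of elements of $\E_D$; to see this, discretize the measure $f(t)\,dt$. By dominated convergence, $\hat f$ belongs to the completions considered above, and the integral formula for $Q_G$ remains valid for it.

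\subsection{Sufficiency}

The first lemma is a standard use of the Fredholm alternative. The second is a matrix form of the pointwise bound that underlies \cite{SY} and \cite{BPBFF}.

\begin{lemma}\label{l1}
Let $W,W'$ be densities. If $W'-W$ is $W$-compact on $D$, then $\|\cdot\|_W$ and $\|\cdot\|_{W'}$ are equivalent on $\E_D$. Consequently, $R^{(0)}$ and $R^{(1)}$ are compatible on $D$ if and only if $\Phi$ is $F^{(0)}$-Hilbert--Schmidt on $D$.
\end{lemma}

\begin{proof}
Identify the completion with the closure of $\E_D$ in $L^2(W)$, and let $T$ represent $Q_{W'-W}$. Then $((I+T)g,g)_W=\|g\|_{W'}^2$ on $\E_D$. Suppose $(I+T)g=0$, and take $g_n\in\E_D$ converging to $g$ in $L^2(W)$ and almost everywhere. Fatou's lemma gives $\int g^*W'g\le\lim\|g_n\|_{W'}^2=0$, so $g=0$. Since $T$ is compact, the nonnegative operator $I+T$ is invertible.
\end{proof}

\begin{lemma}\label{l2}
Let $A$ be a density of finite range. If $G$ is integrable and $J=A^{-1/2}GA^{-1/2}$ is square integrable, then $G$ is $A$-Hilbert--Schmidt on every bounded set $D$.
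\end{lemma}

\begin{proof}
For $g\in\E_D$, the function $g^*Ag$ is nonnegative and integrable, and its spectrum lies in a ball depending only on $D$ and $A$. Fourier inversion gives
\[
\sup_\lambda|A^{1/2}(\lambda)g(\lambda)|^2\le C\|g\|_A^2 .
\]
Let $g_1,\dots,g_n\in\E_D$ be orthonormal, and put $u_k=A^{1/2}g_k$. Apply the bound to all combinations $\sum_k x_kg_k$ with $|x|=1$, one coordinate at a time. This yields $\sum_k|u_k(\lambda)|^2\le pC$. The $u_k$ are orthonormal in $L^2(\R^d;\C^p)$, so Bessel's inequality gives
\[
\sum_{k,l}|Q_G(g_k,g_l)|^2=\sum_{k,l}\Big|\int u_k^*Ju_l\Big|^2\le\sum_l\int|Ju_l|^2\le pC\int\|J\|^2. \qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t1}}]
With $G$ as in \eqref{ext}, we have $Q_\Phi=Q_G$ on $\E_D$. By Lemma~\ref{l2}, $\Phi$ is $A$-Hilbert--Schmidt on $D$, and hence $F^{(0)}$-Hilbert--Schmidt on $D$. Apply Lemma~\ref{l1}.
\end{proof}

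\subsection{Necessity}

Compatibility controls $\Phi$ against band-limited functions of two frequencies, whereas \eqref{ext} concerns functions of one frequency. We pass between them by extending functions from the diagonal of $\C^d\times\C^d$. Two published results are needed. We write psh for plurisubharmonic, and $\langle\cdot\rangle$ for the mean over the unit circle or the unit torus.

\medskip\noindent
\emph{Poletsky's theorem} \cite{Pol,BS}. Let $u$ be continuous and bounded below on $\C^d$. Let $Pu(z)=\inf\langle u\circ f\rangle$, where $f$ ranges over the maps into $\C^d$ that are holomorphic near the closed unit disc and satisfy $f(0)=z$. Then $Pu$ is psh and $Pu\le u$.

\medskip\noindent
\emph{The Ohsawa--Takegoshi theorem} \cite{OT}. Let $\Psi$ be psh on $\C^n$. Every entire function $f$ on $\{z_n=0\}$ with $\int|f|^2e^{-\Psi}<\infty$ has an entire extension $\tilde f$ satisfying
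\[
\int_{\C^n}|\tilde f|^2e^{-\Psi}(1+|z_n|^2)^{-2}\le C\int_{\{z_n=0\}}|f|^2e^{-\Psi},
\]
where $C$ is an absolute constant.

\begin{lemma}\label{l3}
Let $A_1,A_2\ge0$ be integrable functions with spectra in $\overline{B_b}$. Let $r>0$ and $T=2r+2b+5$. For every $\epsilon>0$ and every Schwartz function $\psi$ with spectrum in $B_r$, there is a function $k$ on $\R^{2d}$, the Fourier transform of an $L^2$ function supported in $B_T\times B_T$, such that $k(\lambda,\lambda)=\psi(\lambda)$ and
\[
\iint|k(\lambda,\lambda')|^2A_1(\lambda)A_2(\lambda')\,d\lambda\,d\lambda'\le C\int|\psi|^2(A_1+\epsilon)(A_2+\epsilon).
\]
The constant $C$ depends only on $d,r,b$.
\end{lemma}

\begin{proof}
We may assume $\psi\ne0$. In this proof $C$ depends only on $d,r,b$, and $z=x+iy\in\C^d$. Put $a_l(z)=|A_l(z)|+\epsilon$ for $l=1,2$. The function $\log a_l$ is continuous and psh, and $\log a_l(z)-b|y|$ is bounded above. Let $\Theta=|\psi|^2a_1a_2$ and $I=\int_{\R^d}\Theta$.

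\emph{Step 1: a majorant.} Define $\theta(x)=\int_{\R^d}\Theta(\lambda)(1+|x-\lambda|)^{-d-1}d\lambda$. Then
\begin{equation}\label{th}
\int\theta\le CI,\qquad 0<\theta(x)\le(1+|x-x_0|)^{d+1}\theta(x_0).
\end{equation}
The function $\Theta$ is a sum of four terms $|f|$, each $f$ being a Schwartz function with spectrum in $\overline{B_\sigma}$, where $\sigma=2r+2b$. Each satisfies $f(z)=\int K(z-\lambda)f(\lambda)d\lambda$, where $K$ is a fixed Schwartz function with spectrum in $B_{\sigma+1}$ and $\check K=1$ on $\overline{B_\sigma}$. Since $|K(z)|\le Ce^{(\sigma+1)|y|}(1+|x|)^{-d-1}$, we obtain
\begin{equation}\label{maj}
\Theta(z)\le Ce^{(\sigma+1)|y|}\theta(x).
\end{equation}

\emph{Step 2: splitting the weight.} Let $U=\sigma+3$, $u_l(z)=U|y|-\log a_l(z)$ and $\varphi_l=Pu_l$. By Poletsky's theorem, $\varphi_l$ is psh and
\begin{equation}\label{low}
e^{-\varphi_l(z)}\ge a_l(z)e^{-U|y|}.
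\end{equation}
We claim that
\begin{equation}\label{key}
|\psi(z)|^2e^{-\varphi_1(z)-\varphi_2(z)}\le Ce^{U|y|}\theta(x).
\end{equation}
Fix $z_0=x_0+iy_0$, and consider the psh function $v(z)=\log|\psi(z)\chi(z-x_0)|^2$. By \eqref{th}, \eqref{maj} and the decay of $\chi$,
\begin{equation}\label{v}
v(z)\le\log(C\theta(x_0))+U|y|-\log a_1(z)-\log a_2(z),\qquad z\in\C^d .
\end{equation}
Let $f_1,f_2$ be any two discs as in Poletsky's theorem with center $z_0$, and define on the closed bidisc
\[
f(\zeta_1,\zeta_2)=f_1(\zeta_1)+f_2(\zeta_2)-z_0 .
\]
We have $f(\zeta_1,0)=f_1(\zeta_1)$ and $f(0,\zeta_2)=f_2(\zeta_2)$. The sub-mean value inequality, applied in both variables to $v$ and in one variable to each $\log a_l$, gives
\[
v(z_0)\le\langle v\circ f\rangle,\qquad
\langle\log a_l\circ f_l\rangle\le\langle\log a_l\circ f\rangle\quad(l=1,2).
\]
Also $|\im f|\le|\im f_1|+|\im f_2|+|y_0|$. Averaging \eqref{v} along $f$ therefore yields
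\[
v(z_0)\le\log(C\theta(x_0))+U|y_0|+\langle u_1\circ f_1\rangle+\langle u_2\circ f_2\rangle .
\]
Take the infimum over $f_1$ and $f_2$. Since $\chi(iy_0)\ge1$, we have $v(z_0)\ge\log|\psi(z_0)|^2$, and \eqref{key} follows.

\emph{Step 3: extension.} The function $\Psi(z,w)=\varphi_1(z)+\varphi_2(w)+(U+1)|\im z|$ is psh on $\C^{2d}$. By \eqref{key} and \eqref{th},
\[
\int_{\C^d}|\psi(z)|^2e^{-\Psi(z,z)}\le C\iint\theta(x)e^{-|y|}\,dx\,dy\le CI .
\]
Apply the Ohsawa--Takegoshi theorem $d$ times, adding the coordinates $w_j-z_j$ one at a time. After each application, absorb the psh function $2\log(1+|w_j-z_j|^2)$ into the weight. We obtain an entire function $k_0$ with $k_0(z,z)=\psi(z)$ and
\[
\int_{\C^{2d}}|k_0|^2e^{-\Psi}(1+|z-w|^2)^{-2d}\le CI .
\]
Put $k(z,w)=k_0(z,w)\chi(z-w)$ and $V=2U+3$. Then $k(z,z)=\psi(z)$. By \eqref{low} and the decay of $\chi$,
\begin{equation}\label{cx}
\int_{\C^{2d}}|k(z,w)|^2a_1(z)a_2(w)\,e^{-V(|\im z|+|\im w|)}\le CI .
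\end{equation}

\emph{Step 4: return to real frequencies.} The function $|k|^2a_1(z)a_2(w)$ is psh, so it is at most its mean over each unit ball of $\C^{2d}$. Integrating this inequality over real centers and using \eqref{cx}, we get
\[
\int_{\R^{2d}}|k|^2a_1a_2\le CI .
\]
This gives the stated estimate. As $a_l\ge\epsilon$, it also gives $k\in L^2(\R^{2d})$. The same inequality at complex centers gives $\epsilon^2|k(z,w)|^2\le CIe^{V(|\im z|+|\im w|)}$. By the Paley--Wiener--Schwartz theorem, $k$ is the Fourier transform of an $L^2$ function supported in $\overline{B_{V/2}}\times\overline{B_{V/2}}$. Finally, $V/2=\sigma+9/2<T$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t2}}]
Theorem~\ref{t1} shows that (ii) implies (i). It remains to prove the last assertion. Write $A=\diag(A_1,\dots,A_p)$ and $T=2r+2b+5$, and assume compatibility on $B_T$. Then $\Phi$ is $A$-Hilbert--Schmidt on $B_T$.

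Fix $i,j$, and restrict the two arguments of $Q_\Phi$ to the $i$th and the $j$th coordinate respectively. A Hilbert--Schmidt bilinear form is a bounded functional on the Hilbert tensor product. Since $B_T$ is symmetric, we obtain
\[
\Big|\int k(\lambda,\lambda)\Phi_{ij}(\lambda)\,d\lambda\Big|^2\le C\iint|k(\lambda,\lambda')|^2A_i(\lambda)A_j(\lambda')\,d\lambda\,d\lambda'
\]
for every trigonometric polynomial $k$ with frequencies in $B_T\times B_T$. By approximation, this also holds for the functions $k$ of Lemma~\ref{l3}. Letting $\epsilon\to0$ there, we find
\[
\Big|\int\psi\,\Phi_{ij}\Big|^2\le C\int|\psi|^2A_iA_j
\]
for all Schwartz functions $\psi$ with spectrum in $B_r$.

The Riesz representation theorem provides $G_{ij}$ with $\int|G_{ij}|^2/(A_iA_j)<\infty$ and $\int\psi G_{ij}=\int\psi\Phi_{ij}$ for all such $\psi$. The function $G_{ij}$ is integrable because $A_iA_j$ is, and $\check G_{ij}=\Delta_{ij}$ on $B_r$. Hence $G=[G_{ij}]$ is an admissible extension from $B_r$.
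\end{proof}

\begin{proof}[{\bf Proof of Proposition \ref{p1}}]
Let $\omega=(1+|\cdot|^2)^{-4}*\chi^2$ on $\R^2$. This function is even and band-limited, and $\omega\asymp(1+|\lambda|)^{-8}$. Put
\[
\phi(\lambda)=\lambda_2^2\sin\lambda_2,\qquad
\Lambda=\begin{pmatrix}1&\phi\\0&\lambda_1\end{pmatrix},\qquad
F^{(0)}=A=\omega\,\Lambda\Lambda^\top .
\]
Then $A$ is a real, even density of finite range. For $n\ge1$, let $u_n$ be the uniform probability density on the disc with center $\lambda^{n}=(0,n\pi)$ and radius $n^{-2}$. Let $\xi_n=n^{-3/4}(n^{-2},\,i\,n^{-4})^\top$, and define
\[
\Phi(\lambda)=\sum_{n\ge1}\Big(\xi_n\xi_n^*\,u_n(\lambda)+\overline{\xi_n\xi_n^*}\,u_n(-\lambda)\Big)\ge0 .
\]
Then $F^{(1)}=A+\Phi$ is the spectral density of a real field.

\emph{Compatibility.} Let $D$ be bounded, and let $g\in\E_D$ with $\|g\|_A\le1$. The function
\[
v=\Lambda^\top g=(g_1,\ \phi g_1+\lambda_1g_2)^\top
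\]
has spectrum in a fixed ball, and $\int|v|^2\omega\le1$. Write $v=K*v$ with a fixed Schwartz function $K$. The Cauchy--Schwarz inequality shows that the derivatives of $v$ of order at most two are $O(n^4)$ on the unit disc about $\lambda^n$, uniformly in $g$.

At the point $\lambda^n$ we have $\partial_2v_2=\pm(n\pi)^2g_1$ and $\partial_1v_2=g_2$. Thus $g_1=O(n^2)$ and $g_2=O(n^4)$ there. On the unit disc about $\lambda^n$ we have $\nabla g_1=O(n^4)$. We also have $\nabla g_2=O(n^6)$, because $\lambda_1g_2=v_2-\phi v_1$ has second derivatives $O(n^6)$. The bounds on $g_1$ and $g_2$ therefore persist on the support of $u_n$, where we get $|\xi_n^*g|^2\le Cn^{-3/2}$.

As in Lemma~\ref{l2}, any orthonormal family $(g^k)$ in $\E_D$ then satisfies $\sum_k|\xi_n^*g^k|^2\le Cn^{-3/2}$ on that support. The reflected terms are treated by considering $\overline{g(-\lambda)}$. Hence $\sum_kQ_\Phi(g^k,g^k)\le C\sum_nn^{-3/2}$. The nonnegative form $Q_\Phi$ thus has finite trace, and Lemma~\ref{l1} gives compatibility on $D$.

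\emph{No admissible extension.} Suppose that $G$ is one, from $B_{2\epsilon}$. Then $G=\omega\Lambda J\Lambda^\top$ with $J\in L^2$, and so
\[
G_{12}-G_{21}=\omega\lambda_1(J_{12}-J_{21}).
\]
The function $\psi_n(\lambda)=\chi(\epsilon(\lambda-\lambda^n))^2\ge0$ has spectrum in $B_{2\epsilon}$. By the Cauchy--Schwarz inequality,
\[
\int\psi_n(\Phi_{12}-\Phi_{21})=\int\psi_n(G_{12}-G_{21})=O(n^{-8}).
\]
On the other hand, $\Phi_{12}-\Phi_{21}=-2i\sum_mm^{-15/2}(u_m(\lambda)-u_m(-\lambda))$. The reflected terms contribute $O(n^{-9})$ to the integral, by the decay of $\chi$. The remaining terms all have the same phase, and the one with $m=n$ has modulus asymptotic to $2n^{-15/2}$. This is a contradiction.
\end{proof}

\subsection{Regular Factorizations}

\begin{lemma}\label{l4}
Assume Condition~\ref{c2}. Let $W=LL^*$, and let $D$ be bounded.
\begin{enumerate}
\item[(i)] If $G$ is integrable and $L^{-1}G(L^{-1})^*\in L^2$, then $G$ is $W$-Hilbert--Schmidt on $D$.
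\item[(ii)] The same conclusion holds if $G$ is integrable with compact support.
\item[(iii)] The norms $\|\cdot\|_W$ and $\|\cdot\|_{F^{(0)}}$ are equivalent on $\E_D$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{split}, there is a Schwartz matrix function $S$ such that $L+S$ is band-limited. Put $A=(L+S)(L+S)^*+\chi(\epsilon\lambda)^2I_p$. For small $\epsilon$, the second term is positive on a ball outside which $\|L^{-1}S\|\le1/2$. Thus $L^{-1}A(L^{-1})^*$ is continuous, is positive definite everywhere, and tends to $I_p$. So $A\asymp W$, and $A$ is a density of finite range. Apply Lemma~\ref{l2}.

(ii) The function $\check G$ is smooth, so it agrees on $D-D$ with $\check S$ for a Schwartz matrix function $S$. Apply (i) to $S$.

(iii) Let $W'$ equal $W$ on the ball of Condition~\ref{c2} and $F^{(0)}$ outside it. Then $W'\asymp W$. By (ii), $F^{(0)}-W'$ is $W'$-Hilbert--Schmidt on $D$. Apply Lemma~\ref{l1}.
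\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t3}}]
By Lemmas~\ref{l1} and~\ref{l4}, compatibility on $D$ means that $\Phi$ is $W$-Hilbert--Schmidt on $D$.

(a) Let $t_0,s_0\in D^\circ$. Choose $\epsilon$ so that $t_0+B_{2\epsilon}$ and $s_0+B_{2\epsilon}$ lie in $D$, and put $O=\{t_0,s_0\}+B_\epsilon$. By \eqref{split}, choose $E=L^{-1}+S$ with spectrum in $B_\epsilon$ and $S$ Schwartz.

For $f\in C_c^\infty(O;\C^p)$, the function $E^*\hat f$ is the Fourier transform of a test function supported in $D$. Since $EL=I_p+SL$ is bounded, $\|E^*\hat f\|_W\le C\|f\|_{L^2}$. Therefore the form
\[
(f,f')\longmapsto Q_\Phi(E^*\hat f,E^*\hat f')=\iint f(t)^*\,\eta(t-s)\,f'(s)\,dt\,ds,\qquad\eta=(E\Phi E^*)^\vee,
\]
is Hilbert--Schmidt on $L^2(O;\C^p)$. Its distribution kernel $\eta(t-s)$ thus belongs to $L^2(O\times O)$. Changing to the variables $(t-s,s)$ shows that $\eta$ is square integrable near $t_0-s_0$. Finally, $E\Phi E^*-N$ is integrable against every polynomial, so $\eta-\check N$ is smooth.

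(b) Take a function in $C_c^\infty(U)$ equal to one on a neighborhood $U'$ of $\overline{D-D}$. Multiplying $\check N$ by it gives a decomposition $N=N_1+N_2$ with $N_1\in L^2$ and $\check N_2=0$ on $U'$. Then $\Phi=LN_1L^*+LN_2L^*$.

The first term is integrable, because $W$ is bounded and integrable. By pseudolocality, the inverse transform of the second term is smooth on $U'$. It therefore agrees near $\overline{D-D}$ with $\check S$ for a Schwartz matrix function $S$. Now $G=LN_1L^*+S$ satisfies $\check G=\Delta$ on $D-D$, and Lemma~\ref{l4}(i) applies to it.

(c) Write $N=N_1+N_2$, where $N_1$ has symbols as entries and $N_2$ is integrable with compact support. Then $\check N_2$ is smooth, and $\check N_1$ agrees with a Schwartz function outside any neighborhood of $0$. By Plancherel's theorem, $\check N$ is square integrable near $0$ if and only if $N_1\in L^2$. In that case $\check N\in L^2_\loc(\R^d)$. Conclude with (a) and (b).
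\end{proof}

\section{Proofs for Sections \ref{s4} and \ref{s5}}

\begin{proof}[{\bf Proof of Theorem \ref{t4}}]
(a) Consider real functions of $t=|\lambda|$ that are smooth for large $t$ and have an asymptotic expansion $\sum_k x_kt^{-e_k}$, with $e_k\uparrow\infty$, that may be differentiated termwise any number of times. They form an algebra $\mathcal A$ whose elements agree with symbols outside a ball. If $f\in\mathcal A$ has a positive leading coefficient, then $1/f$ and $\sqrt f$ belong to $\mathcal A$.

By \eqref{mat}, each leading principal minor of $F^{(0)}$ is, for large $t$, a finite sum $\sum_et^{-e}\phi_e(t^{-2})$. Here the $\phi_e$ are analytic near $0$, and the exponents $e$ are distinct modulo $2$. The minor is positive almost everywhere, so some $\phi_e$ is not identically zero. Hence the minor has a nonzero expansion, with positive leading coefficient.

It follows that the Cholesky factor $L$ of $F^{(0)}$ and its inverse have entries in $\mathcal A$. Continue $L$ to small $|\lambda|$ as a smooth triangular matrix function with positive diagonal. Then Condition~\ref{c2} holds and $N$ has entries in $\mathcal A$, so Theorem~\ref{t3}(c) applies. For large $t$,
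\[
\|N\|^2=\tr\big[((F^{(0)})^{-1}F^{(1)}-I_p)^2\big]\in\mathcal A .
\]
A nonnegative element of $\mathcal A$ is integrable at infinity in $\R^d$ if and only if it is $o(t^{-d})$.

(b) Apply Theorem~\ref{t3}(c) with $L=\diag((1+t^2)^{-\nu_{ii}^{(0)}/2-d/4})$. Compatibility is equivalent to the square integrability at infinity of all the functions
\[
t^{\nu_{ii}^{(0)}+\nu_{jj}^{(0)}+d}\,\Phi_{ij}.
\]
Taking $i=j$ forces $\nu_{ii}^{(1)}=\nu_{ii}^{(0)}$. Given this, the function above is the difference, between the two models, of
\[
m_{ij}\,t^{-\delta_{ij}}\big(1+\alpha_{ij}^{-2}t^{-2}\big)^{-\nu_{ij}-d/2}.
\]
If both $m_{ij}$ vanish, the difference is zero and (b1) holds. Otherwise there are three cases.
\begin{itemize}
\item If the pairs $(m_{ij},\nu_{ij})$ differ, the difference has exact order $t^{-\min_a\delta_{ij}^{(a)}}$.
\item If they agree and the $\alpha_{ij}$ differ, it has exact order $t^{-\delta_{ij}-2}$.
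\item If all three parameters agree, it is zero.
\end{itemize}
Since $t^{-e}$ is square integrable at infinity exactly when $e>d/2$, the result follows.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t5}}]
Put $\zeta=\nu+d/2$. By Theorem~\ref{t3} and \eqref{sob}, we must determine where $\Delta_{ij}$ is locally in $H^{2\zeta}$. This function is smooth away from the origin and the sphere $|h|=\beta_{ij}$.

\emph{The sphere.} For $\kappa>0$, substitute $u=r+(1-r)v$ in \eqref{wen}. This shows that, for $r>0$ in a neighborhood of $(0,1]$, ${\cal W}_{\mu,\kappa}(r)$ equals $(1-r)_+^{\mu+\kappa}$ times a smooth positive function. The same is clear for $\kappa=0$. The function $x_+^a$ is in $H^s$ near $0$ exactly when $s<a+1/2$.

So, if $c^{(1)}_{ij}\ne0$, then $\Delta_{ij}$ is in $H^{2\zeta}$ near a point of the sphere exactly when $2\zeta<\mu+\kappa+1/2$, that is, when $\mu>d+1/2+\kappa$. As $D$ is open and connected, the sphere meets $D-D$ if $\beta_{ij}<\diam D$. It misses $\overline{D-D}$ if $\beta_{ij}>\diam D$. This accounts for (i).

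\emph{The origin.} Let $f$ be smooth on $[0,\infty)$, supported in $[0,1)$, and equal to $(1-u)^\mu$ near $0$. Define ${\cal W}^\circ$ as ${\cal W}_{\mu,\kappa}$ with $f$ in place of $(1-u)_+^\mu$. Then ${\cal W}^\circ(|h|)$ has compact support, is smooth away from $0$, and differs from ${\cal W}_{\mu,\kappa}(|h|)$ by a function that is smooth near $0$.

Put $\ell=d/2+\kappa-1$. The Fourier transform of $(u^2-|h|^2)_+^{\kappa-1}$ is $(2\pi)^{d/2}2^{\kappa-1}\Gamma(\kappa)(u/t)^\ell J_\ell(ut)$, where $t=|\lambda|$ and $J_\ell$ is the Bessel function. By the duplication formula, the spectral density of ${\cal W}^\circ$ is therefore
\[
\frac{2^{-\kappa}\sqrt\pi\,\Gamma(2\kappa+\mu+1)}{(2\pi)^{d/2}\,\Gamma(\nu)\,\Gamma(\mu+1)}\;
t^{-\ell}\int_0^\infty u^{\ell+1}J_\ell(ut)f(u)\,du .
\]
This formula also holds for $\kappa=0$. The standard expansion of Hankel transforms \cite[Chapter IV]{Wong} reads
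\[
t^{-\ell}\int_0^\infty u^{\ell+1}J_\ell(ut)f(u)\,du\sim\sum_{n\ge0}\frac{f^{(n)}(0)}{n!}\,\frac{2^{n+\ell+1}\Gamma(\ell+1+n/2)}{\Gamma(-n/2)}\,t^{-n-2\ell-2}.
\]
Only odd $n=2k+1$ contribute. With the Pochhammer symbol $(\cdot)_k$, we have
\[
f^{(2k+1)}(0)=-\mu(1-\mu)_{2k},\qquad
\Gamma(-k-\tfrac12)=\frac{(-1)^{k+1}2^{2k+1}k!\sqrt\pi}{(2k+1)!}.
\]
Thus the spectral densities of ${\cal W}^\circ(|h|/\beta)$ and of ${\cal M}_{\nu,\alpha}(|h|)$ both have expansions
\[
\frac{\Gamma(\zeta)}{\pi^{d/2}\Gamma(\nu)}\sum_{k\ge0}\frac{(-1)^k(\zeta)_k}{k!}\,x_k\,t^{-2\zeta-2k},
\]
with $x_k=C_{\kappa,\mu}(1-\mu)_{2k}\beta^{-2\nu-2k}$ for the first and $x_k=\alpha^{-2\nu-2k}$ for the second.

Both functions agree with Schwartz functions outside any neighborhood of $0$. A linear combination of them is therefore in $H^{2\zeta}$ near $0$ if and only if it is in $H^{2\zeta}(\R^d)$. This holds if and only if its coefficients with $2k\le d/2$ vanish.

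For $k=0$ we obtain \eqref{lead}. If $c_{ij}^{(1)}\ne0$, the other conditions are
\[
(1-\mu)_{2k}=(\beta_{ij}/\alpha_{ij})^{2k},\qquad1\le k\le d/4 .
\]
They are void for $d\le3$, and reduce to the identity in (ii) for $4\le d\le7$. For $d\ge8$, the cases $k=1,2$ give $(\mu-3)(\mu-4)=(\mu-1)(\mu-2)$, so $\mu=5/2$. This contradicts $\mu\ge(d+1)/2$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{t6}}]
Let $W=LL^*$, and split $\Phi$ into its parts on $B_r$ and outside $B_r$. The first part is $W$-Hilbert--Schmidt on $D$, by Lemma~\ref{l4}(ii). The form of the second has norm at most $\sup_{|\lambda|\ge r}\|N\|$ with respect to $\|\cdot\|_W$, and this tends to $0$ as $r\to\infty$. Hence $\Phi$ is $W$-compact on $D$. By Lemmas~\ref{l4}(iii) and~\ref{l1}, the norms given by $W$, $F^{(0)}$ and $F^{(1)}$ are equivalent on $\E_D$.

Identify the errors $e_n^{(a)}$ with nonzero elements of $\E_D$. The spans of the observations increase to a dense subspace of the common completion, and $e_n^{(a)}$ is $F^{(a)}$-orthogonal to the $n$th span. So the normalized errors tend weakly to $0$. Compactness gives $\var_1e_n^{(a)}\sim\var_0e_n^{(a)}$ for $a=0,1$, which proves the second limit. The first limit follows from the optimality of each predictor under its own model:
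\[
\var_0e_n^{(0)}\le\var_0e_n^{(1)}\sim\var_1e_n^{(1)}\le\var_1e_n^{(0)}\sim\var_0e_n^{(0)}. \qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{And} E. Anderes. On the consistent separation of scale and variance for Gaussian random fields. \emph{Ann. Statist.} 38 (2010), 870--893.

\bibitem{BPBFF} F. Bachoc, E. Porcu, M. Bevilacqua, R. Furrer and T. Faouzi. Asymptotically equivalent prediction in multivariate geostatistics. \emph{Bernoulli} 28(4) (2022). Theorem numbers refer to arXiv:2007.14684.

\bibitem{BFFP} M. Bevilacqua, T. Faouzi, R. Furrer and E. Porcu. Estimation and prediction using generalized Wendland covariance functions under fixed domain asymptotics. \emph{Ann. Statist.} 47 (2019), 828--856.

\bibitem{BK} D. Bolin and K. Kirchner. Equivalence of measures and asymptotically optimal linear prediction for Gaussian random fields with fractional-order covariance operators. \emph{Bernoulli} 29 (2023), 1476--1504.

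\bibitem{BS} S. Bu and W. Schachermayer. Approximation of Jensen measures by image measures under holomorphic functions and applications. \emph{Trans. Amer. Math. Soc.} 331 (1992), 585--608.

\bibitem{Cas} S. Castruccio. A general framework for identifiability and estimation of microergodic parameters: the Mat\'ern model and beyond. arXiv:2612.10006 (2026).

\bibitem{DPB} D. J. Daley, E. Porcu and M. Bevilacqua. Classes of compactly supported covariance functions for multivariate random fields. \emph{Stoch. Environ. Res. Risk Assess.} 29 (2015), 1249--1263.

\bibitem{GKS} T. Gneiting, W. Kleiber and M. Schlather. Mat\'ern cross-covariance functions for multivariate random fields. \emph{J. Amer. Statist. Assoc.} 105 (2010), 1167--1177.

\bibitem{IR} I. A. Ibragimov and Y. A. Rozanov. \emph{Gaussian Random Processes}. Springer, 1978.

\bibitem{KB} K. Kirchner and D. Bolin. Necessary and sufficient conditions for asymptotically optimal linear prediction of random fields on compact metric spaces. \emph{Ann. Statist.} 50 (2022), 1038--1065.

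\bibitem{Kr73} S. M. Krasnitskii. On conditions of equivalence and perpendicularity of measures corresponding to homogeneous Gaussian fields. \emph{Theory Probab. Appl.} 18 (1974), 588--592.

\bibitem{Kr89} S. M. Krasnitskii. Conditions of the equivalency of distributions of homogeneous Gaussian fields. \emph{Theory Probab. Appl.} 34 (1989), 720--725.

\bibitem{Kr94} S. M. Krasnitskii. On necessary conditions of equivalence of Gaussian measures corresponding to homogeneous random fields. \emph{Ukrainian Math. J.} 46 (1994).

\bibitem{OT} T. Ohsawa and K. Takegoshi. On the extension of $L^2$ holomorphic functions. \emph{Math. Z.} 195 (1987), 197--204.

\bibitem{Pil} N. S. Pillai. Microergodicity implies orthogonality of Mat\'ern fields on bounded domains in $\R^4$. arXiv:2603.23959 (2026).

\bibitem{Pol} E. A. Poletsky. Plurisubharmonic functions as solutions of variational problems. \emph{Proc. Sympos. Pure Math.} 52, Part 1 (1991), 163--171.

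\bibitem{SX} A. Safikhani and Y. Xiao. Spectral conditions for equivalence of Gaussian random fields with stationary increments. \emph{Electron. J. Probab.} 24 (2019).

\bibitem{SY} A. V. Skorokhod and M. I. Yadrenko. On absolute continuity of measures corresponding to homogeneous Gaussian fields. \emph{Theory Probab. Appl.} 18 (1973), 27--40.

\bibitem{Stein93} M. L. Stein. A simple condition for asymptotic optimality of linear predictions of random fields. \emph{Statist. Probab. Lett.} 17 (1993), 399--404.

\bibitem{Stein99} M. L. Stein. \emph{Interpolation of Spatial Data: Some Theory for Kriging}. Springer, 1999.

\bibitem{Vel} D. Velandia, F. Bachoc, M. Bevilacqua, X. Gendre and J.-M. Loubes. Maximum likelihood estimation for a bivariate Gaussian process under fixed domain asymptotics. \emph{Electron. J. Stat.} 11 (2017).

\bibitem{Wong} R. Wong. \emph{Asymptotic Approximations of Integrals}. Academic Press, 1989.

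\bibitem{Zhang} H. Zhang. Inconsistent estimation and asymptotically equal interpolations in model-based geostatistics. \emph{J. Amer. Statist. Assoc.} 99 (2004), 250--261.

\bibitem{ZC} H. Zhang and W. Cai. When doesn't cokriging outperform kriging? \emph{Statist. Sci.} 30 (2015), 176--180.

\end{thebibliography}

\end{document}
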